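# A periodicity theorem for modular and mock modular coefficients, and all linear relations among Dyson's ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a weakly holomorphic modular form on a congruence subgroup, or a mock theta function, with rational coefficients. We prove that the integers split into finitely many arithmetic progressions, on each of which either the coefficients grow exponentially with eventually constant sign, or the corresponding subseries has no pole at any cusp. In weight at most 0 the signs are therefore always eventually periodic. We extend the result to linear inequalities between such sequences, prove a Skolem–Mahler–Lech theorem for complex coefficients, and show that periodicity of signs can fail over $\mathbb Q(\sqrt3)$. For Dyson's rank we show that the sign of every rational linear combination of rank counts, to any moduli, eventually has period dividing 420, and that the classical identities modulo 5, 7, 8, 9 and 12 generate all linear relations.

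## 1. Introduction

Let $\mathcal N(m,n)$ count the partitions of $n$ of rank $m$, and $\mathcal N(a,c;n)$ those of rank $\equiv a \pmod c$. Bringmann [Br] settled a conjecture of Andrews and Lewis by showing that, with three exceptions, the sign of $\mathcal N(0,3;n)-\mathcal N(1,3;n)$ depends only on $n \bmod 3$. Dyson's identities, proved in [ASD], say that certain other differences vanish on whole progressions.

Both phenomena recur throughout the theory of $q$-series. The circle method writes a coefficient as a sum of exponentials with periodic amplitudes. Where the first amplitude vanishes, one passes to the next on a finer progression, and so on. The general problem is whether this process stops.

### Previous results

Periodic signs have been established one family at a time.

* For ranks, Bringmann and Kane [BK] found the eventual sign of the two-term differences $\mathcal N(a,c;n)-\mathcal N(b,c;n)$ for odd $c$. Sun [Su] proved that the series of [Br] is exact for prime $c$.
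* For infinite products, the subject goes back to Richmond and Szekeres [RS]; see [CY, BHK, BHHK] for later work. Recently [JYZ] proved 72 conjectured patterns for eta quotients, and [BBHK] treated two families of theta quotients.
* Ghosh Dastidar [GD] treats the mock theta function $\rho(q)$ and asks for a systematic treatment of Ramanujan's mock theta functions.

The strongest general result we know is due to Gun and Oesterlé [GO]: a modular form with a pole has nonzero coefficients along *some* arithmetic progression. For congruence subgroups, we describe the coefficients on all progressions.

### Definitions

Write $e(x)=e^{2\pi i x}$, $q=e(\tau)$ and $y=\operatorname{Im}\tau$. The exponent $A$ in error terms is a constant that may change from line to line.

Let $k\in\frac12\mathbb Z$ and $24\mid N$. A **form** of weight $k$ and level $N$ is a smooth function $F$ on the upper half-plane, annihilated by the weight $k$ Laplacian, such that $F/\eta^{2k}$ is $\Gamma(N)$-invariant and, for some $M$ and all $\gamma\in \mathrm{SL}_2(\mathbb Z)$,
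$$F_\gamma:=\eta^{2k}\cdot\big((F/\eta^{2k})\circ\gamma\big)=\sum_{m=1}^M p(\gamma,m)q^{-m/N}+O(y^A)\qquad(y\ge\tfrac12).\tag{1}$$
These are the usual harmonic Maass forms on congruence subgroups. We say that $F$ has *no poles* if all $p(\gamma,m)$ vanish.

As usual [BF], $F=F^++F^-$, where
$$F^+=\sum_{n\ge -M}a(n)q^{n/N}.$$
The part $F^-$ involves only Fourier modes $n\le0$, is $O(y^{-A})$ as $y\to0$, and is determined by the *shadow*, a holomorphic modular form of weight $2-k$.

Call $F$ **classical** if its shadow is zero, or if $k\in\{\frac12,\frac32\}$ and its shadow is a linear combination of the series
$$\theta_{d,h}=\sum_{j\equiv h\ (2d)}j^{3/2-k}q^{j^2/4d}.$$
The corresponding $F^+$ are the weakly holomorphic modular forms and, up to a power of $q$, the mock theta functions in the sense of [Za].

If the level may vary, forms and classical forms are stable under $\tau\mapsto\alpha\tau+\beta$ with $\alpha\in\mathbb Q_{>0}$ and $\beta\in\mathbb Q$. In particular
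$$F^{[r,Q]}(\tau)=\frac1Q\sum_{j\bmod Q}e(-rj/Q)\,F(\tau+jN/Q)$$
is a form with holomorphic part $\sum_{n\equiv r\,(Q)}a(n)q^{n/N}$.

### New results

**Theorem 1.** *Let $F$ be a classical form of weight $k$ and level $N$ with all $a(n)\in\mathbb Q$. There is a $Q$ dividing a power of $N$ such that for each $r \bmod Q$ exactly one of the following holds.*

* **(E)** *For some $C\neq0$ and $\lambda>0$, we have $a(n)\sim Cn^{k/2-3/4}e^{\lambda\sqrt n}$ as $n\to\infty$ with $n\equiv r\pmod Q$.*
* **(P)** *The form $F^{[r,Q]}$ has no poles, and $a(n)=O(n^A)$ for $n\equiv r \pmod Q$.*

In low weight, (P) essentially means vanishing. Signs take values in $\{-1,0,1\}$ throughout.

**Corollary 2.** *Let $F$ be as in Theorem 1.*

1. *If $k\le0$, then $\operatorname{sgn}a(n)$ is eventually periodic.*
2. *If $k=\frac12$, then $\operatorname{sgn}a(n)$ eventually agrees with a periodic sequence outside finitely many sets $\{dj^2:j\ge1\}$.*
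3. *If $\varepsilon:\mathbb Z\to\mathbb Z$ is even and periodic with $\varepsilon(0)\le0$, then the coefficients of $\prod_{n\ge1}(1-q^n)^{\varepsilon(n)}$ have eventually periodic signs.*

Part 2 covers all of Ramanujan's mock theta functions. Theta series show that its exceptional sets are necessary.

The dichotomy persists when weights, shifts and polynomial factors are mixed.

**Theorem 3.** *Let $b(n)=\sum_i P_i(n)\,a_i(A_in+B_i)$ be a finite sum, where $P_i\in\mathbb Q[x]$, $A_i\in\mathbb Z_{>0}$, $B_i\in\mathbb Z$, and the $a_i$ are sequences as in Theorem 1, of any weights and levels. There is a $Q$ such that on each class modulo $Q$, either $b(n)\sim Cn^\rho e^{\lambda\sqrt n}$ with $C\ne0$ and $\lambda>0$, or $b(n)=O(n^A)$.*

The next theorem identifies the role of rationality.

**Theorem 4.**

1. *If $k\in\mathbb Z$, the dichotomy of Theorem 1 holds, with some $Q$, for every form, with arbitrary shadow and complex coefficients.*
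2. *For every classical form with complex coefficients there is a $Q$ such that for each $r$, either $a(n)\ne0$ for all large $n\equiv r\pmod Q$, or (P) holds. In particular, for a weakly holomorphic form of weight $k\le0$, the set $\{n>0:a(n)=0\}$ is the union of a finite set and finitely many arithmetic progressions.*
3. *Let $\sum_j b(j)q^j=\prod_{n\ge1}(1-q^{6n})(1-\sqrt3\,q^n+q^{2n})$. This is $q^{-1/3}$ times a weakly holomorphic form of weight $\frac12$. For every $Q$ there is a class modulo $Q$ containing one progression on which $b(j)\to+\infty$ and another on which $b(j)\to-\infty$.*

For ranks we obtain an explicit answer. Rational linear combinations of the $\mathcal N(a,c;n)$, with any moduli, are exactly the sums
$$S_\varphi(n)=\sum_m\varphi(m)\,\mathcal N(m,n),\qquad \varphi:\mathbb Z\to\mathbb Q\ \text{ even and periodic}.$$
Writing $[a]=\mathcal N(a,c;n)$, the classical identities are as follows.

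| $c$ | class of $n$ | identities | source |
|---|---|---|---|
| 5 | mod 5 | **1:** $[1]=[2]$. **2:** $[0]=[2]$. **4:** $[0]=[1]=[2]$. | [ASD] |
| 7 | mod 7 | **0:** $[2]=[3]$. **1:** $[1]=[2]=[3]$. **2:** $[0]=[3]$. **3:** $[0]=[2]$, $[1]=[3]$. **4:** $[0]=[1]=[3]$. **5:** $[0]=[1]=[2]=[3]$. **6:** $[0]+[1]=[2]+[3]$. | [ASD] |
| 8 | mod 4 | **0:** $[2]=[4]$. **1:** $[1]+[2]=[3]+[4]$. **2:** $[0]=[2]$. **3:** $[0]+[1]=[2]+[3]$. | [LSG] |
| 9 | mod 3 | **0:** $[3]=[4]$. **1:** $[1]+[2]=[3]+[4]$. **2:** $[0]=[4]$. | [Le, SG] |
| 12 | mod 2 | **0:** $[2]=[5]$. **1:** $[1]=[4]$. | [SG] |

Let $\mathcal D_n$ be the $\mathbb Q$-span of the functions $\varphi$ expressing the identities listed for $n$. It depends only on $n \bmod 420$.

**Theorem 5.** *For every even periodic $\varphi:\mathbb Z\to\mathbb Q$ and all $n\ge n_0(\varphi)$, the sign of $S_\varphi(n)$ depends only on $n \bmod 420$, and $S_\varphi(n)=0$ if and only if $\varphi\in\mathcal D_n$.*

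Our results concern large $n$. Unlike several of the case studies above, we do not list the small exceptions.

**Method.** The amplitudes in the circle method are sums of Kloosterman sums. We factor these, as Lehmer [Leh] did for the partition function, and observe that the factors at the primes dividing $N$ are permuted by Galois conjugation. This has two consequences. The dominant term comes from cusps whose denominators divide a power of $N$. Its growth rate is unchanged when $n$ is multiplied by the square of an $N$-adic unit close to 1. A similar invariance under squares appears in Radu's work on congruences [Ra].

## 2. Galois conjugation of principal parts

Let $\zeta_N=e(1/N)$. For $w$ prime to $N$, let $\sigma_w$ be the automorphism $\zeta_N\mapsto\zeta_N^w$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let $\gamma_w\in\mathrm{SL}_2(\mathbb Z)$ be congruent to $\left(\begin{smallmatrix}a&wb\\w^{-1}c&d\end{smallmatrix}\right)$ modulo $N$.

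**Lemma 6.** *Every classical form is a complex linear combination of classical forms with rational coefficients. If $F$ is classical of level $N$ with rational coefficients, then*
$$p(\gamma,m)\in\mathbb Q(\zeta_N),\qquad \sigma_w\,p(\gamma,m)=p(\gamma_w,m).\tag{2}$$

*Proof.* Call a classical form *good* if its coefficients are rational and, at some multiple $N'$ of its level, all $F_\gamma^+$ have coefficients in $\mathbb Q(\zeta_{N'})$ and satisfy $\sigma_wF_\gamma^+=F^+_{\gamma_w}$. The good forms of weight $k$ make up a $\mathbb Q$-vector space.

If $H$ is a modular function of level $N$ with rational coefficients, then $H\circ\gamma$ has coefficients in $\mathbb Q(\zeta_N)$ and
$$\sigma_w(H\circ\gamma)=H\circ\gamma_w\tag{3}$$
by [Sh, Theorem 6.6 and Proposition 6.9]. Taking $H=F/\eta^{2k}$ shows that weakly holomorphic forms with rational coefficients are good. They span all weakly holomorphic forms, because for large $j$ the function $(\Delta^jH)(N\tau)$ lies in a space of cusp forms with a rational basis [Sh, Theorem 3.52].

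Now let $k\in\{\frac12,\frac32\}$ and fix $d$. Let $\Theta$ be the vector of the nonzero $\theta_{d,h}$ with $0\le h\le d$. Its entries are linearly independent. The weight 2 vector $\eta^{2k}\Theta$ transforms under a representation $\varrho$ that is trivial on a congruence subgroup. Applying (3) to $\eta^{2k}\Theta E_4/E_6$ shows that $\varrho(\gamma)$ has cyclotomic entries and $\sigma_w\varrho(\gamma)=\varrho(\gamma_w)$.

By [BS], or [LS, Theorem 1.1 and Remark 1.2], there is a vector $G$ of forms with rational holomorphic parts, whose shadow is a nonzero multiple of $\Theta$, and which transforms under the complex conjugate of the representation of $\Theta$. Thus $G_\gamma=\overline{\varrho(\gamma)}\,G$. Since $\sigma_w$ commutes with complex conjugation, the entries of $G$ are good. Subtracting a combination of such entries removes the shadow of any classical form, so good forms span all classical forms.

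Finally write $F=\sum_i z_iF_i$, with $F_i$ good and $z_1=1,z_2,\dots$ linearly independent over $\mathbb Q$. If $F^+$ is rational, then $F_i^+=0$ for $i>1$. These $F_i$ are $O(y^{-A})$ as $y\to0$, so they have no poles. Hence $F$ has the same principal parts as $F_1$, and (2) holds at level $N'$. Taking $w\equiv1\pmod N$ shows that $p(\gamma,m)\in\mathbb Q(\zeta_N)$. ∎

## 3. The asymptotic expansion

In this section and the next, $F$ is any form. Define $\nu$ by $\eta(\gamma\tau)=\nu(\gamma)(c\tau+d)^{1/2}\eta(\tau)$. For $c,d>0$ we have [Kn, Chapter 4]
$$\nu(\gamma)=\begin{cases}\left(\frac dc\right)e\!\left(\frac{(a+d)c-bd(c^2-1)-3c}{24}\right),&c\text{ odd},\\[1ex] \left(\frac cd\right)e\!\left(\frac{(a+d)c-bd(c^2-1)+3d-3-3cd}{24}\right),&c\text{ even}.\end{cases}\tag{4}$$

Let $x=a/c=\gamma\infty$ with $c>0$, and put $z=\tau-x$. Since $\gamma^{-1}\tau=-d/c-1/(c^2z)$, the polar part of $F$ at $x$ is
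$$\Pi_x(\tau)=\Big(\frac{-1}z\Big)^{k}\sum_{t>0}\mu_t(x)\,e\Big(\frac t{Nz}\Big),\qquad \mu_{m/c^2}(x)=c^{-k}\nu(\gamma)^{2k}p(\gamma,m)\,e\Big(\frac{md}{Nc}\Big),$$
with all other $\mu_t(x)$ zero. These numbers are determined by the growth of $F(x+iy)$ as $y\to0$, so they depend only on $x \bmod N$. The possible values $t=m/c^2$ are bounded and accumulate only at 0.

Define the *amplitudes*
$$B_t(n)=N\sum_{x\in\mathbb Q/N\mathbb Z}\mu_t(x)\,e(-nx/N)=\sum_{m/c^2=t}K(m,n;c),$$
where
$$K(m,n;c)=c^{-k}\sum_{\substack{a,d\bmod Nc\\ ad\equiv1\ (c)}}\nu(\gamma)^{2k}p(\gamma,m)\,e\Big(\frac{md-na}{Nc}\Big).\tag{5}$$
Here $\gamma$ has entries $a$, $b=(ad-1)/c$, $c$, $d$, and we choose $d>0$. Each $B_t$ is periodic in $n$.

**Lemma 7.** *For $n\ge2$,*
$$a(n)=\frac{2\pi e(k/4)}{N^2}\sum_{t\ge1/n}B_t(n)\Big(\frac nt\Big)^{\frac{k-1}2}I_{k-1}\Big(\frac{4\pi\sqrt{nt}}N\Big)+O(n^A).\tag{6}$$
*Moreover, for a class $r \bmod Q$:*

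1. *If on this class $B_t$ is a nonzero constant and $B_{t'}=0$ for all $t'>t$, then (E) holds.*
2. *If every $B_t$ vanishes on this class, then (P) holds.*

*Proof.* Take $y=1/n$. The height $\operatorname{Im}\gamma^{-1}\tau=y/(c^2|z|^2)$ exceeds 1 for at most one cusp, and such a cusp has $c<\sqrt n$ and $|z|<1$. Move $\tau$ to the standard fundamental domain and use (1). This shows that $F(\tau)$ equals $O(n^A)$ plus the polar part at that cusp, if there is one. Every other cusp with $c\le\sqrt n$ and $|\operatorname{Re}z|\le1$ has $\Pi_x(\tau)=O(n^A)$. Hence
$$F(\tau)=\sum_{c\le\sqrt n,\ |\operatorname{Re}\tau-x|\le1}\Pi_x(\tau)+O(n^A).$$
Multiply by $e(-n\tau/N)$, average over a period and unfold. We obtain
$$a(n)=\frac1N\sum_{\substack{x\bmod N\\ c\le\sqrt n}}\sum_t\mu_t(x)e(-nx/N)\int_{-1+i/n}^{1+i/n}\Big(\frac{-1}z\Big)^k e\Big(\frac{t/z-nz}N\Big)dz+O(n^A).$$
Adding downward vertical rays at the endpoints changes each integral by $O(1)$. By Hankel's formula the completed integral is $2\pi e(k/4)(n/t)^{(k-1)/2}I_{k-1}(4\pi\sqrt{nt}/N)$. The further terms in (6), those with $c>\sqrt n$, have $1\le nt\le M$ and total $O(n^A)$. This proves (6).

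Assertion 1 follows from $I_{k-1}(x)\sim e^x/\sqrt{2\pi x}$, since the smaller values of $t$ together contribute exponentially less.

For assertion 2, passing from $F$ to $F^{[r,Q]}$ replaces $\mu_t$ by the corresponding average of translates. This multiplies $B_t(n)$ by the indicator function of $n\equiv r\pmod Q$. A finitely supported function on $\mathbb Q/N\mathbb Z$ whose Fourier coefficients all vanish is zero. So $F^{[r,Q]}$ has no poles, and (6) gives the bound. ∎

## 4. The structure of the amplitudes

Let $\mathcal C$ be the set of positive divisors of powers of $N$. Put $\mathbb Z_N=\prod_{\ell\mid N}\mathbb Z_\ell$ and $U=\mathbb Z_N^\times$. For $w\in U$, let $\sigma_w$ raise every root of unity with order in $\mathcal C$ to the power $w$.

Let $c\in\mathcal C$. Since $24\mid N$, we have $\sqrt c\in\mathbb Q(\zeta_N)$. Also, by (4), for matrices with this lower left entry $\nu(\gamma)$ depends only on $\gamma \bmod N$. For $n\in\mathbb Z_N$ and $w\in U$ define
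$$K_w(m,n;c)=\sigma_w(c^{-k})\sum_{\substack{a,d\bmod Nc\\ ad\equiv1\ (c)}}\sigma_w(\nu(\gamma))^{2k}\,p(\gamma_w,m)\,e\Big(\frac{w(md-na)}{Nc}\Big),$$
$$L_{s,w}(n)=\sum_{\substack{m/c^2=s\\ c\in\mathcal C}}K_w(m,n;c),\qquad L_s=L_{s,1}.$$
Each $L_{s,w}$ has a period in $\mathcal C$. If $F$ is classical with rational coefficients, Lemma 6 gives
$$L_{s,w}(n)=\sigma_w L_s(n).\tag{7}$$

For $u\ge1$ prime to $N$, and $s$ with denominator in $\mathcal C$, put
$$T_u(s,n)=\sum_{\substack{x\bmod u\\ (x,u)=1}}\Big(\frac xu\Big)^{2k}e\Big(\frac{N^{-1}(sx^{-1}-nx)}u\Big),$$
with inverses taken modulo $u$. This is a Kloosterman or Salié sum, and $T_1=1$.

**Proposition 8.** *For $c\in\mathcal C$ and $(u,N)=1$,*
$$K(m,n;cu)=u^{-k}\,T_u(m/c^2,n)\,K_{1/u}(m,n;c).\tag{8}$$
*Consequently, omitting terms in which $L$ is an empty sum,*
$$B_t(n)=\sum_{(u,N)=1}u^{-k}\,T_u(tu^2,n)\,L_{tu^2,\,1/u}(n).\tag{9}$$

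*Proof.* To $\gamma=\left(\begin{smallmatrix}a&b\\cu&d\end{smallmatrix}\right)$ attach $\gamma'=\left(\begin{smallmatrix}a&bu\\c&d\end{smallmatrix}\right)$. Then $\gamma\equiv\gamma'_{1/u}\pmod N$. We claim that
$$\nu(\gamma)=\Big(\frac du\Big)\,\sigma_{1/u}\,\nu(\gamma').$$
Since $u^2\equiv1\pmod{24}$, the automorphism $\sigma_{1/u}$ raises 24th roots of unity to the power $u$. For odd $c$, the exponentials in (4) then agree, and the Jacobi symbols differ by $(\frac du)$. For even $c$, the quotient $\nu(\gamma)/\sigma_{1/u}\nu(\gamma')$ is $(\frac ud)\,e((1-u)(d-1)/8)$. This equals $(\frac du)$ by quadratic reciprocity, and the claim follows.

By the Chinese remainder theorem, the pairs $(a,d)$ modulo $Ncu$ split into pairs modulo $Nc$ and pairs modulo $u$. Also
$$e\Big(\frac{md-na}{Ncu}\Big)=e\Big(\frac{u^{-1}(md-na)}{Nc}\Big)\,e\Big(\frac{(Nc)^{-1}(md-na)}u\Big).$$
After the substitution $a\equiv cx$, the sum modulo $u$ becomes $(\frac cu)^{2k}T_u(m/c^2,n)$. Since $(\frac cu)\sqrt c=\sigma_{1/u}\sqrt c$, this proves (8). The factor $T_u$ depends on $m$ and $c$ only through $m/c^2$, so (9) follows. ∎

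Let $D$ be the largest element of $\mathcal C$ dividing $\operatorname{lcm}(1,\dots,M)$, and put $Q_0=N^2D$.

**Proposition 9.** *If $n,n'\in\mathbb Z_N$ and $n\equiv n'\pmod{Q_0}$, there is a $v\in U$, depending only on $n,n',N,M$, such that*
$$L_{s,w}(n')=L_{s,wv}(n)\qquad\text{for all } s \text{ and } w.$$

*Proof.* Let $c\in\mathcal C$ and $v\equiv1\pmod N$. The substitution $(a,d)\mapsto(a/v,dv)$ preserves $ad$ modulo $Nc$. It therefore preserves $\gamma$ modulo $N$, and with it $\nu(\gamma)$ and $p(\gamma_w,m)$. So $K_w(m,n;c)$ is unchanged if its exponential is replaced by
$$e\Big(\frac{w(mvd-na/v)}{Nc}\Big).\tag{10}$$
We draw two conclusions.

First, replacing $n$ by $nv^2$ in (10) gives
$$K_w(m,nv^2;c)=K_{wv}(m,n;c).\tag{11}$$

Second, let $\ell\mid N$ be prime and $\ell^{g}\,\|\,m$. Then
$$K_w(m,n;c)=0\quad\text{if }\ell^{g+1}\text{ divides both }n\text{ and }c.\tag{12}$$
To see this, take $v=1+jNc/\ell^{g+1}$. Then $n/v\equiv n\pmod{Nc}$, so (10) is the original exponential multiplied by $e(jwmd/\ell^{g+1})$. As $\ell\nmid d$, this factor averages to zero over $j \bmod \ell$.

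We now choose $v=(v_\ell)$ one prime at a time. Let $\ell^f\,\|\,N$ and $\ell^h\,\|\,D$.

* If $\ell^{f+h}\nmid n$, then $n'/n\in1+\ell^{f+1}\mathbb Z_\ell$. So $n'=nv_\ell^2$ in $\mathbb Z_\ell$ for some $v_\ell\in1+\ell^f\mathbb Z_\ell$. For $\ell=2$ we use $f\ge3$.
* If $\ell^{f+h}\mid n$, take $v_\ell=1$. By (12), only those $c$ with $\ell^{h+1}\nmid c$ contribute to $L_{s,w}(n')$ or $L_{s,w}(nv^2)$. For these $c$, the $\ell$-part of $Nc$ divides both $n'$ and $nv^2$.

Thus $n'\equiv nv^2\pmod{Nc}$ for every contributing $c$, and (11) completes the proof. ∎

## 5. Rational coefficients

**Proof of Theorem 1.** Let $t(n)$ be the largest $s$ with $L_s(n)\ne0$, and put $t(n)=0$ if there is none. By (7) and Proposition 9, if $n'\equiv n\pmod{Q_0}$ then $L_s(n')$ is a Galois conjugate of $L_s(n)$ for every $s$. So $t(n)$ depends only on $n \bmod Q_0$, and it takes finitely many values.

By (7), all $L_{s,w}(n)$ with $s>t(n)$ vanish. Hence (9) gives
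$$B_t(n)=0\quad\text{for }t>t(n),\qquad B_{t(n)}(n)=L_{t(n)}(n)\ne0\quad\text{if }t(n)>0.$$
Choose $Q\in\mathcal C$ divisible by $Q_0$ and by the periods of the finitely many functions $L_{t(n)}$. Lemma 7 gives (E) on the classes with $t(r)>0$ and (P) on the others. ∎

**Remark.** Finitely many sums (5) determine the whole pattern. If $N'$ is a level of $F^{[r,Q_0]}$, every cusp of $\Gamma(N')$ has a representative with denominator between 1 and $N'$. So $t(r)$ is either 0 or at least $N/N'^3$.

**Proof of Corollary 2.** On the classes of type (E) the sign is eventually constant. Consider a class of type (P).

If $k\le0$, then $F^{[r,Q]}$ is a holomorphic modular form of nonpositive weight. It is therefore constant, which proves part 1.

If $k=\frac12$, its shadow is a cusp form. The squared Petersson norm of the shadow is a linear combination of the polar coefficients [BF, Proposition 3.5], so the shadow is zero. Thus $F^{[r,Q]}$ is a holomorphic modular form of weight $\frac12$. By Serre and Stark [SS], after rescaling $\tau$ it is a finite combination of series $\sum_j\psi(j)q^{dj^2}$. This proves part 2.

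Up to a power of $q$, the product in part 3 is a product of integer powers of eta functions and Siegel functions [KL, Chapter 2]. It is weakly holomorphic of weight $\varepsilon(0)/2$, so part 1 applies. ∎

**Proof of Theorem 3.** Put $\beta_i=B_i/A_i$. Replace the $i$-th form by the classical form with holomorphic part $\sum_n a_i(A_in+B_i)q^{n+\beta_i}$, expand $P_i$ in powers of $n+\beta_i$, and choose common $N$ and $M$. We may then assume that
$$b(n)=\sum_i(n+\beta_i)^{j_i}\,a_i(N(n+\beta_i)).$$
Let $k_i$ be the weights and put $X=4\pi\sqrt{t/N}$. By (6) and the asymptotic series of the Bessel function, the contribution of $t$ to $b(n)$ has the expansion
$$\frac{2\pi\, e^{X\sqrt n}}{N^2\sqrt{2\pi X}}\sum_i e(k_i/4)\,(N/t)^{(k_i-1)/2}\,B_{i,t}(N(n+\beta_i))\,\Phi_i,\tag{13}$$
where, with certain rational numbers $\kappa_r(k_i)$,
$$\Phi_i=(n+\beta_i)^{j_i+\frac{k_i}2-\frac34}\,e^{X(\sqrt{n+\beta_i}-\sqrt n)}\sum_{r\ge0}\frac{\kappa_r(k_i)}{(X\sqrt{n+\beta_i})^{r}}\ \in\ \mathbb Q[X^{\pm1}]((n^{-1/4})).$$

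Group the indices by the pair $(\beta_i,\ k_i \bmod 2)$. With $X$ an indeterminate, the spans of the $\Phi_i$ in different groups are independent, for two reasons.

* Every monomial $X^jn^\rho$ in $\Phi_i$ satisfies $\rho-j/2\equiv k_i/2-3/4\pmod1$. This separates the weights modulo 2.
* The substitution $X=Z\sqrt n$ merely relabels monomials. It turns $\Phi_i$ into $e^{\beta_iZ/2}$ times an element of $\mathbb Q[Z^{\pm1}]((n^{-1/4}))$. Distinct exponentials are linearly independent over $\mathbb Q[Z^{\pm1}]$, so this separates the $\beta_i$.

Choose a basis among the $\Phi_i$ in each group and rewrite (13) in that basis. Up to a nonzero algebraic factor depending on $t$, the coefficient of a basis element in the sum is
$$B^*_t(n)=\sum_i r_i\,t^{(k-k_i)/2}B_{i,t}(N(n+\beta)).$$
Here $i$ runs over one group, $k$ is a weight in that group, and the $r_i\in\mathbb Q$ do not depend on $t$. Define $L_s^*$ in the same way from the $L_{i,s}$.

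The exponents $(k-k_i)/2$ are integers, and $t^{(k-k_i)/2}u^{-k_i}=(tu^2)^{(k-k_i)/2}u^{-k}$. So (7), (9) and Proposition 9 hold for $B^*$ and $L^*$, and the proof of Theorem 1 applies to each basis element.

Consequently there is a $Q$ such that each class modulo $Q$ is of one of two kinds. In the first, every $B_t^*$ vanishes. Then $b(n)=O(n^A)$: within a group, the Bessel recurrences turn each linear relation among the $\Phi_i$ into the same relation among the exact terms of (6). Indeed, they reduce a combination of these terms to $R_1I_{k-1}+R_2I_k$ times a power of $n+\beta$, where $R_1,R_2$ are Laurent polynomials in $\sqrt{n+\beta}$ of opposite parity. If the formal expansion of this vanishes, so does the one obtained by changing the sign of $\sqrt{n+\beta}$. The two formal Bessel solutions have nonzero Wronskian, so $R_1=R_2=0$.

In the second kind, there is a largest $t$ for which the $B_t^*$ are not all zero, and for this $t$ they are constant and algebraic. The number $X=4\pi\sqrt{t/N}$ is transcendental, so (13) is a nonzero series. Its first term gives the asymptotic for $b(n)$. ∎

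## 6. Irrational coefficients: proof of Theorem 4

**Part 1.** The periodic functions $B_t$ extend continuously to $\widehat{\mathbb Z}$, and (9) remains valid. Let $\mathcal Z\subset\widehat{\mathbb Z}$ be the set on which every $L_{s,w}$ vanishes. By Proposition 9 it is a union of classes modulo $Q_0$. By (9), every $B_t$ vanishes on it.

Let $n\notin\mathcal Z$, and take the largest $s$ such that $L_{s,w}(n)\neq0$ for some $w$. This value is locally constant in $w$. By Dirichlet's theorem there is a prime $\ell>MN$ with $L_{s,1/\ell}(n)\ne0$.

Take $t=s/\ell^2$ in (9). Every number $m/c^2$ with $m\le M$ and $c\in\mathcal C$ is an $\ell$-adic unit, so only multiples $u$ of $\ell$ contribute. The maximality of $s$ then leaves only $u=\ell$.

Since $k\in\mathbb Z$, the factor $T_\ell$ is a sum of $\ell-1$ powers of $\zeta_\ell$. It is congruent to $-1$ modulo $1-\zeta_\ell$, hence nonzero. So $B_{s/\ell^2}(n)\ne0$.

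The open sets $\{B_t\ne0\}$ therefore cover the compact set $\widehat{\mathbb Z}\setminus\mathcal Z$. Those with $t\ge t_0$ already cover it, for some $t_0>0$. Take for $Q$ a common multiple of $Q_0$ and the periods of these finitely many $B_t$, and apply Lemma 7.

**Part 2.** By Lemma 6, $F=\sum z_iF_i$, where the $F_i$ are classical with rational coefficients and the $z_i$ are linearly independent over $\mathbb Q$. Pass to a common level, which only rescales $n$, and take a common $Q$ in Theorem 1. If some $F_i$ satisfies (E) on a class, then $a(n)\ne0$ for large $n$ in that class. Otherwise $F$ satisfies (P). The last assertion follows as in Corollary 2.

**Part 3.** Up to a constant, $F=q^{1/3}\sum b(j)q^j$ is $\eta(6\tau)$ times the Siegel function $g_{(0,1/12)}$. We may take its level $N$ to be a large power of 6. Then $b(j)=a(n)$ with $n=N(j+\frac13)$.

Put $x=\{c/12\}$. By the transformation laws of the two factors [KL, Chapter 2], the leading exponent of $F_\gamma$ is
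$$\tfrac12\big(x^2-x+\tfrac16\big)+\frac{\gcd(c,6)^2}{144}.$$
For $c\equiv0,\pm1,\pm2,\pm3,\pm4,\pm5,6\pmod{12}$ this equals, respectively,
$$\tfrac13,\quad\tfrac5{96},\quad\tfrac1{24},\quad\tfrac5{96},\quad0,\quad-\tfrac1{32},\quad\tfrac5{24}.$$
All further exponents are larger by at least $\frac1{12}$. So the only amplitudes are $K(m,n;u)$ with $m=N/32$ and $u\equiv\pm5\pmod{12}$.

Each summand of $K(m,n;u)$ is nonzero and is unchanged by $d\mapsto d+u$. It is also unchanged by $a\mapsto a+u$, because $F(\tau+1)=e(\frac13)F(\tau)$. Hence in the factorization (8), the $N^2$ terms of $K_{1/u}(m,n;1)$ are equal and nonzero. This factor depends only on $n \bmod N$, so it does not depend on $j$. Salié's evaluation of $T_u$ [IK, Lemma 12.4] now gives
$$K(m,n;u)=C_u\sum_{\substack{x\bmod u\\ 96x^2\equiv-(3j+1)\ (u)}}e(2x/u),$$
where $C_u\ne0$ is independent of $j$.

Given $Q$, choose a prime $\ell\equiv5\pmod{12}$ with $\ell>Q$. Choose $j_0$ so that $-6(3j_0+1)$ is a nonresidue modulo every prime in $[5,\ell)$. For $j\equiv j_0\pmod{Q(\ell-1)!}$, all amplitudes with $u<\ell$ vanish.

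The class of $j$ modulo $\ell$ is still free. So the amplitude at $u=\ell$ can be made $2C_\ell\cos(4\pi x/\ell)$ for any $x\not\equiv0\pmod\ell$. These cosines take both signs, and (6) completes the proof. ∎

## 7. Dyson's rank: proof of Theorem 5

For $u\in\mathbb Q/\mathbb Z$ put $\mathcal A(u;n)=\sum_m\mathcal N(m,n)e(mu)$ and $R_u=\sum_n\mathcal A(u;n)q^n$. For $0<u<1$, the series $q^{-1/24}R_u$ is the holomorphic part of a classical form of weight $\frac12$; see [BO] and [Za, Theorem 7.1]. The generating function [Br, (2.1)] can be written as
$$R_u=\frac{\sin\pi u}{(q;q)_\infty}\,S(\tau),\qquad S(\tau)=\sum_{j\in\mathbb Z}\frac{(-1)^jq^{3j^2/2}}{\sin\pi(u+j\tau)}.$$

By Section 3, at each reduced fraction $h/b$ there is a finite expansion
$$e^{\pi y/12}R_u(h/b+iy)=\sum_{\rho>0}c_\rho(h/b)\,y^{-1/2}e^{\pi\rho^2/(12y)}+O(y^{-A}).$$
We call $\rho$ the *rate*. In this notation (6) reads
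$$\mathcal A(u;n)=\frac{4\sqrt3}{\sqrt{24n-1}}\sum_\rho W_\rho(u;n)\cosh\frac{\pi\rho\sqrt{24n-1}}6+O(n^A),$$
where the sum is truncated as in (6) and
$$W_\rho(u;n)=\sum_{h/b\bmod1}c_\rho(h/b)\,e(-nh/b).$$
The partition function $\mathcal A(0;n)$ grows at rate 1.

With $\omega_{h,b}=e^{\pi i s(h,b)}$, where $s(h,b)$ is the Dedekind sum, we have at $\tau=h/b+iy$
$$(q;q)_\infty^{-1}\sim\omega_{h,b}\,(by)^{1/2}e^{\pi/(12b^2y)}\qquad(y\to0).\tag{14}$$
For $u$ of odd order, the next lemma is contained in [Br]. We follow the Poisson summation method used there and allow all orders. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

**Lemma 10.** *Let $u=a/c\in(0,1)$ be in lowest terms.*

1. *Every rate at a cusp of denominator $b$ satisfies $\rho\le(1-6\|bu\|)/b$.*
2. *If $u<\frac16$, then $c_{1-6u}(0)=2\sin\pi u$.*
3. *The cusps of denominator $c$ contribute to $W_{1/c}(u;n)$ the amount*
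$$\frac{\sin\pi u}{i\sqrt c}\sum_{\substack{h\bmod c\\(h,c)=1}}\frac{(-1)^{r+l}\,\omega_{h,c}}{\sin(\pi r/c)}\,e\Big(\frac{3r^2h}{2c}-\frac{nh}c\Big),\qquad\text{where } a+rh=lc.$$

*Proof.* Put $\tau=h/b+iy$. Since $h$ and $b$ are not both even,
$$S(\tau)=\sum_{r=0}^{b-1}(-1)^re\Big(\frac{3r^2h}{2b}\Big)\sum_{j\in\mathbb Z}(-1)^jg_r(r+bj),\qquad g_r(x)=\frac{e^{-3\pi yx^2}}{\sin\pi(u+rh/b+ixy)}.$$
We always have $S(\tau)=O(y^{-A})$. With (14), this proves part 1 when $bu\in\mathbb Z$.

If $bu\notin\mathbb Z$, Poisson summation turns the inner sum into
$$\frac1{by}\sum_{\xi\in(\mathbb Z+1/2)/b}e(\xi r)\int_{\mathbb R}\frac{e^{(-3\pi X^2-2\pi i\xi X)/y}}{\sin\pi(u+rh/b+iX)}\,dX.$$
For $0<\theta<\|bu\|/b$, we may shift to $\operatorname{Im}X=-\theta\operatorname{sgn}\xi$ without meeting a pole. This gives $S\ll y^{-1/2}e^{\pi(3\theta^2-\theta/b)/y}$. By (14),
$$R_u\ll e^{\pi(1/b-6\theta)^2/(12y)}.$$
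Letting $\theta$ tend to $\min(\|bu\|,\frac16)/b$ proves part 1.

For part 2, take $b=1$, $h=0$ and $\theta=\frac16$. For each $\xi<0$ we now cross the pole $X=iu$, which contributes $2y^{-1}e^{\pi(3u^2+2\xi u)/y}$. The residue at $\xi=-\frac12$ dominates the other residues and the shifted integrals. Now use (14).

For part 3, take $b=c$. The classes $r$ with $c\nmid a+rh$ contribute $O(y^{-1/2})$ to $S$. If $a+rh=lc$, then
$$y\sum_j(-1)^jg_r(r+cj)\longrightarrow\frac{(-1)^l}{\pi i}\sum_j\frac{(-1)^j}{r+cj}=\frac{(-1)^l}{ic\sin(\pi r/c)}.$$
The limit may be taken termwise because both tails alternate with decreasing terms. Again use (14). ∎

Now fix a class of $n$ modulo 420 and a function $\varphi\notin\mathcal D_n$. It suffices to show that $S_\varphi(n)$ eventually has a constant nonzero sign on this class.

Write $\varphi(m)=\sum_{u\in\mathbb Q/\mathbb Z}\widehat\varphi(u)e(mu)$, so that
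$$S_\varphi(n)=\sum_u\widehat\varphi(u)\,\mathcal A(u;n).$$
The function $\widehat\varphi$ is even and real, and $\widehat\varphi(a/c)=\sigma_a\widehat\varphi(1/c)$ for $(a,c)=1$. So its support contains all elements of a given order or none of them.

**Step 1: removing orders 2, 3 and 4.** Inspection of the table shows that for every $n$:

* the identity modulo 12 has $\widehat\varphi(\frac12)\ne0$;
* the identity modulo 9 has $\widehat\varphi(\frac13)\ne0$;
* the identity modulo 8 has $\widehat\varphi(\frac14)\ne0$ and $\widehat\varphi(\frac12)=0$.

Subtracting rational multiples of these, in this order, we may assume that orders 2, 3 and 4 do not occur in the support of $\widehat\varphi$.

**Step 2: order 1, or an order at least 8.** If $\widehat\varphi(0)\ne0$, the partition function dominates and we are done. Otherwise let $c$ be the largest order that occurs, and suppose $c\ge8$.

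By Lemma 10(2), the points $u=\pm1/c$ contribute the rate $1-6/c\ge\frac14$ at the cusp 0. Their total amplitude is the nonzero constant $4\widehat\varphi(1/c)\sin(\pi/c)$.

Every other pair $(u,b)$ has a smaller rate, by Lemma 10(1). If $bu\notin\mathbb Z$, this is because $\|bu\|\ge1/c$. If $bu\in\mathbb Z$, then $b\ge5$ and the rate is at most $\frac15$. So the sign is eventually constant.

**Step 3: orders 5, 6 and 7.** It remains to treat $\varphi=\varphi_5+\varphi_6+\varphi_7$, where $\varphi_c$ is rational and involves only order $c$. By Lemma 10(1), $S_{\varphi_c}$ has rates at most $1/c$. Equality occurs only at cusps of denominator $c$ and, for $u=\pm\frac17$, at the cusp 0.

For order 6, Lemma 10(3) gives
$$W_{1/6}(\tfrac16;n)=\sqrt{2/3}\,\cos\frac{\pi(6n-5)}{18},$$
which never vanishes.

For $p\in\{5,7\}$ put $w_a=\sqrt p\,W_{1/p}(a/p;n)$, and let $\mathbb K=\mathbb Q(\zeta_p+\zeta_p^{-1})$. The amplitude of $S_{\varphi_p}$ at rate $1/p$ is $2p^{-1/2}\Lambda(\widehat\varphi(1/p))$, where
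$$\Lambda:\mathbb K\to\mathbb R,\qquad\Lambda(x)=\sum_{a=1}^{(p-1)/2}\sigma_a(x)\,w_a.$$
We claim that the kernel of this $\mathbb Q$-linear map is spanned by Dyson's identities for $n$. Those identities certainly lie in the kernel, so we need lower bounds for the rank of $\Lambda$.

By independence of characters, the rank is at least 1 if some $w_a\neq0$. If the rank is exactly 1, then $\Lambda(x)=\kappa\operatorname{Tr}(\mu x)$ for some nonzero $\kappa\in\mathbb R$ and $\mu\in\mathbb K$. In that case $w_a=\kappa\,\sigma_a(\mu)$, so $w_2/w_1$ has norm 1.

*The case $p=5$.* Put $s_j=2\sin(2\pi j/5)$ and $g=(1+\sqrt5)/2$. Pairing $h$ with $-h$ in Lemma 10(3) gives
$$w_1=s_{2-n}+g^{-1}s_{2n+3},\qquad w_2=-s_{n+1}-g\,s_{2n+2}.$$
For $n\equiv0,1,2,3$ we find $w_1\ne0$ and
$$w_2/w_1=-2g^3,\quad 1,\quad -g^2,\quad -2/g.$$
The first and last of these have norm $-4$. So for $n\equiv0,\dots,4$ the kernel has dimension at most $0,1,1,0,2$.

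*The case $p=7$.* Put $c_j=2\cos(2\pi j/7)$. Lemma 10(2) and (3) give
$$w_1=c_{1-n}+c_1c_2c_{5-4n}+c_2c_{1-2n}+(2c_1-c_3-2),\qquad w_2=c_{2-n}+c_2c_3c_{4n}+c_3c_{5-2n}.$$
The bracket equals $2\sqrt7\sin(\pi/7)$ and comes from the cusp 0. The values are:

| $n \bmod 7$ | $w_1$ | $w_2$ |
|---|---|---|
| 0 | $5c_1-3$ | $c_2(1+3c_3)$ |
| 1 | $c_1-c_3$ | $c_1-c_3$ |
| 2 | $4c_1+c_2-c_3-1$ | $2-c_1$ |
| 3 | $c_1(2-c_1)$ | $c_3-c_2$ |
| 4 | $-3-2c_3$ | $2-c_2$ |
| 5 | $0$ | $0$ |
| 6 | $5c_1+3c_2-2$ | $c_3(2-c_3)$ |

The numbers $c_1,c_2,c_3$ are the roots of $x^3+x^2-2x-1$. For $n\equiv0,2,6$, the norms of $w_1$ and $w_2$ are 203 and 7. So for $n\equiv0,\dots,6$ the kernel has dimension at most $1,2,1,2,2,3,1$.

For both primes, these bounds equal the number of independent identities in the table of Section 1. This proves the claim.

We can now finish. If $\varphi_5$ is not a combination of Dyson's identities for $n$, the rate $\frac15$ dominates. Otherwise $S_{\varphi_5}(n)=0$, and the rate $\frac16$ dominates unless $\varphi_6=0$. In that last case $\varphi_7\notin\mathcal D_n$, and the rate $\frac17$ dominates. Each time, the dominant amplitude is a nonzero constant on our class modulo 420. This proves Theorem 5. ∎
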